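\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mmu}{{\boldsymbol{\mu}}}
\newcommand{\vep}{{\varepsilon}}
\newcommand{\gl}{{\lambda}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Newforms and multiple polylogarithm values of level $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Deligne and Goncharov bounded the dimension of the
$\Q$-span of the multiple polylogarithms of weight $w$ at $N$th roots of unity.
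Zhao conjectured that their bound is attained whenever $N$ has two or more prime
factors. Let $N=pq$ be a product of two distinct primes. We prove that, unless
$N$ is one of $6,10,14,15,22,33,46$, the bound is attained in no weight $w\ge3$
and is too large by a factor exponential in $w$. The main ingredient is a family
of relations of degree three in the motivic Lie algebra of
$\PP^1-(\{0,\infty\}\cup\mmu_N)$. They are built from the weight two newforms of
level $N$ with $a_q=1$, and they give an explicit smaller bound in all weights.

\section{Introduction}

A multiple polylogarithm value (MPV) of level $N$ and weight $w=s_1+\dots+s_n$ is
a convergent sum
$$Li_{s_1,\dots,s_n}(\zeta_1,\dots,\zeta_n)=\sum_{k_1>\dots>k_n>0}
\frac{\zeta_1^{k_1}\cdots\zeta_n^{k_n}}{k_1^{s_1}\cdots k_n^{s_n}}$$
whose arguments lie in the group $\mmu_N$ of $N$th roots of unity. Write $d(w,N)$
for the dimension of the $\Q$-span of these numbers, with $d(0,N)=1$. The basic
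problem is to determine it, and the general estimate comes from mixed Tate motives.

\begin{prop}\label{prop:DG}
\emph{(\cite[5.25]{DG})} Let $N\ge3$ have $\nu$ distinct prime factors. Then
$d(w,N)\le D(w,N)$, where
$$\sum_{w\ge0}D(w,N)t^w=\frac1{1-\big(\frac{\varphi(N)}2+\nu\big)t+(\nu-1)t^2}.$$
\end{prop}

Equality for all $w$ forces the motivic Galois group to act faithfully on the
fundamental groupoid of $\PP^1-(\{0,\infty\}\cup\mmu_N)$, and the converse follows
from Grothendieck's period conjecture. Faithfulness was proved by Deligne
\cite{De} for $N=2,3,4,8$, by Brown \cite{Br} for $N=1$, and by Hirose \cite{Hi}
for all powers of $2$ and of $3$. For a prime $p\ge5$ it fails at $N=p$
(Goncharov \cite{Go}) and at $N=p^2$ (Zhao \cite{Zh}). Zhao
\cite[Conjecture~1]{Zh} predicted that the bound is sharp as soon as $\nu\ge2$.
Hirose \cite{Hi} tabulated the defect in weight two, and it is nonzero at many
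such levels. At many others it vanishes. Thus the failures just mentioned are all
visible in weight two, and one could hope that weight two decides the question.

In this note we find an obstruction in weight three. For $N=pq$, every weight two
newform on $\Gamma_0(N)$ with $a_q=1$ lowers the bound in weight three by one, up
to an explicit number of linear conditions (Theorem~\ref{thm:new}). There are no
conditions when $q\le3$ and $-1,q$ generate $\F_p^*$. For instance, the elliptic
curves of conductor $21$ have split multiplicative reduction at $3$, and
therefore
$$d(3,21)\le495<496=D(3,21).$$
We deduce that \emph{among the products of two distinct primes, the bound of
Proposition~\ref{prop:DG} can be sharp only for $N=6,10,14,15,22,33,46$}
(Theorem~\ref{thm:list}). Both theorems are unconditional statements about the
complex numbers themselves. They are upper bounds only. We do not prove
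faithfulness at any level, and the seven remaining levels are not decided here.

Three earlier ideas enter the proof. Goncharov \cite{Go} related brackets of
elements of degree one to modular symbols. The link between distribution
relations and Hecke eigenvalues of Manin symbols occurs, for $K_2$ of cyclotomic
integers, in the work of Busuioc \cite{Bu} and Sharifi \cite{Sh}. The vanishing
of the sums in Step 1 of the proof of Theorem~\ref{thm:new} is a finite level
form of the exceptional zero of Mazur, Tate and Teitelbaum \cite{MTT}.

\section{The motivic setup}

Let $N\ge3$ and fix a generator $\mu$ of $\mmu_N$. Let $\calL$ be the free Lie
algebra over $\Q$ on $e_0$ and the $e(a)=e_{\mu^a}$, $a\in\Z/N$, all of degree
one. For $\psi\in\calL$ let $\psi_a$ be its image under $e_0\mapsto e_0$,
$e(b)\mapsto e(a+b)$. Define a derivation by $\partial_\psi e_0=0$ and
$\partial_\psi e(a)=[e(a),\psi_a]$. Ihara's bracket is
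$$\{\psi,\psi'\}=[\psi,\psi']+\partial_\psi\psi'-\partial_{\psi'}\psi .$$
It satisfies $\partial_{\{\psi,\psi'\}}=[\partial_\psi,\partial_{\psi'}]$. Since
$\partial_\psi e(0)=[e(0),\psi]$, the map $\psi\mapsto\partial_\psi$ is injective
in degrees $\ge2$.

Let $\Gamma\subset\Q(\mu)^*\otimes\Q$ be spanned by the $1-\mu^X$, $X\ne0$. Let
$\fu$ be the graded Lie algebra of the unipotent motivic Galois group of the
category ${\rm MT}(\Q(\mu))_\Gamma$. We use three facts from \cite{DG}. The
symbol $\preceq$ denotes coefficientwise inequality.

\medskip
I. The Lie algebra $\fu$ is free. Its generators are $V=\Hom(\Gamma,\Q)$, of
dimension $\varphi(N)/2+\nu-1$, in degree one, and $\varphi(N)/2$ elements in
each higher degree. Evaluation at $1-\mu^X$ identifies $V$ with the space of even
functions $f$ on $\Z/N-\{0\}$ such that
\begin{equation}\label{equ:dist}
f(\ell X)=\sum_{\ell X'=\ell X}f(X')\qquad(\ell\mid N\text{ prime},\ \ell X\ne0)
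\end{equation}
(see \cite[6.8]{DG}).

\medskip
II. The Galois action gives a graded homomorphism $\iota:\fu\to(\calL,\{\ ,\ \})$.
Up to a sign independent of $f$, one has $\iota(f)=\sum_{X\ne0}f(X)e(X)$ for
$f\in V$ (see \cite[\S5]{DG}).

\medskip
III. If $H(t)$ is the Hilbert series of the enveloping algebra of
$\calG=\iota(\fu)$, then $\sum_w d(w,N)t^w\preceq H(t)/(1-t)$
(see \cite[5.22--5.25]{DG}).

\medskip
The generators of $\fu$ are counted by
$$A(t)=(\nu-1)t+\frac{\varphi(N)}2\cdot\frac t{1-t},$$
and Proposition~\ref{prop:DG} results from $H\preceq1/(1-A)$. To improve it we
need elements of $\ker\iota$.

We regard $\bigwedge^2V$ as a subspace of $\fu$ through $f\wedge g\mapsto[f,g]$.
We also identify $f\wedge g$ with the function $f(X)g(Y)-g(X)f(Y)$. Then
$\bigwedge^2V$ consists of the antisymmetric functions $F(X,Y)$ with
$F(\cdot,Y)\in V$ for every $Y\ne0$. A \emph{triangle} is a triple $(X,Y,Z)$ of
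nonzero elements of $\Z/N$ with sum zero. Put
$$\delta F(X,Y,Z)=F(X,Y)+F(Y,Z)+F(Z,X).$$
Suppose that the prime $p$ divides $N$ exactly once. Let $P\subset\Z/N$ be the
subgroup of order $p$ and $\tau$ the characteristic function of $P-\{0\}$. Then
$\tau\in V$, because $\tau(X)$ is the valuation of $1-\mu^X$ at a prime above $p$.

\begin{lem}\label{lem:braid}
Let $F\in\bigwedge^2V$.

\emph{(a)} If $\delta F=0$, then $\iota(F)=0$.

\emph{(b)} If $\delta F$ vanishes on the triangles not contained in $P$, then
$\iota([\tau,F])=0$.

\emph{(c)} If $f\in V$ is supported on $P$, then $\iota([\tau,f])=0$.
\end{lem}
\begin{proof}
For $a\ne b$ let $t_{ab}=t_{ba}$ be the derivation with
$e(a)\mapsto[e(a),e(b)]$ and $e(b)\mapsto[e(b),e(a)]$ that kills the other
generators. Evaluating on generators gives the infinitesimal braid relations
$$[t_{ab},t_{cd}]=0,\qquad[t_{ab},t_{ac}+t_{bc}]=0$$
for distinct indices. In particular
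$[t_{ab},t_{bc}]=[t_{bc},t_{ca}]=[t_{ca},t_{ab}]$. An element $f\in V$ is even,
so $\partial_{\iota(f)}=\pm\sum_{\{a,b\}}f(b-a)t_{ab}$. Hence
$$\partial_{\iota(F)}=\sum_{\{a,b,c\}}\delta F(b-a,c-b,a-c)\,[t_{ab},t_{bc}],$$
where the sum is over the three element subsets of $\Z/N$. This proves (a). Next,
$\pm\partial_{\iota(\tau)}$ is the sum of the $t_{ab}$ with $b-a\in P$. By the
braid relations it commutes with each of these $t_{ab}$. In (b) and (c) the
derivations $\partial_{\iota(F)}$ and $\partial_{\iota(f)}$ are Lie polynomials
in these $t_{ab}$, so they commute with $\partial_{\iota(\tau)}$.
\end{proof}

\begin{lem}\label{lem:count}
\emph{(a)} Suppose that $\ker\iota$ contains a nonzero homogeneous Lie polynomial
of degree $k$ in elements of $V$. Then $d(w,N)<D(w,N)$ for all $w\ge k$, and
$d(w,N)/D(w,N)$ tends to zero exponentially as $w\to\infty$.

\emph{(b)} Suppose that $\iota([\tau,F_j])=0$ for elements
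$F_1,\dots,F_m\in\bigwedge^2V$ with linearly independent images in
$\bigwedge^2(V/\Q\tau)$. Then $H(t)\preceq1/(1-A(t)+mt^3)$.
\end{lem}
\begin{proof}
The enveloping algebra of $\fu$ has a basis of words in the generators. Order
the words of each degree compatibly with multiplication. The enveloping algebra
of $\calG$ is then spanned by the words that have no leading word of an element
of $\ker\iota$ as a factor.

(a) The coefficient of $t^k$ in $H$ is smaller than that in $1/(1-A)$, so the
strict inequality follows from III. Cut a word that avoids the leading word of
the relation into blocks of $k$ letters and a shorter remainder. This shows
$$H\preceq\frac{1+A+\dots+A^{k-1}}{1-(A^k-t^k)}.$$
Let $\rho\in(0,1)$ satisfy $A(\rho)=1$. The series on the right converges
slightly beyond $\rho$. On the other hand $D(w,N)\ge\rho^{-w}$, since the
denominator in Proposition~\ref{prop:DG} equals $(1-t/\rho)(1-(\nu-1)\rho t)$.

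(b) Take $\tau$ as one of the generators. Declare a word to be larger if it
contains $\tau$ fewer times, and break ties lexicographically with $\tau$ as the
largest letter. After a linear change the $F_j$ have distinct leading words
$u_j$, none of which contains $\tau$. The leading word of $[\tau,F_j]$ is
$\tau u_j$. Let $B(t)$ count the words that avoid all the $\tau u_j$. Putting a
letter in front of such a word gives either another such word, or $\tau u_j$
followed by an arbitrary such word. Hence $1+AB=B+mt^3B$.
\end{proof}

\section{Relations of degree three from newforms}\label{sec:new}

In this section $N=pq$, where $p$ and $q$ are distinct primes in either order.
We write elements of $\Z/N=\F_p\times\F_q$ as $X=(x,\vep)$ and $Y=(y,\eta)$. Thus
$P$ is given by $\vep=0$, and \eqref{equ:dist} becomes
\begin{align}
f(qx,0)&=\sum_{\vep\in\F_q}f(x,\vep)\qquad(x\ne0),\label{equ:Dq}\\
f(0,p\vep)&=\sum_{x\in\F_p}f(x,\vep)\qquad(\vep\ne0).\label{equ:Dp}
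\end{align}

Let $S$ be the real span of the normalized newforms $\sum a_ke^{2\pi ikz}$ of
weight two on $\Gamma_0(N)$ with $a_q=1$. Their coefficients are real, and the
Atkin--Lehner involution $W_q$ acts on $S$ by $-1$ (see \cite{AL}). Set
$$n(q,p)=\dim S,\qquad j(q,p)=[\F_p^*:\langle-1,q\rangle].$$
For $h\in S$ and $(X:Y)\in\PP^1(\Z/N)$ define
$$\gl(X,Y)={\rm Re}\Big(2\pi i\int_{\gamma0}^{\gamma\infty}h(z)\,dz\Big),$$
where $\gamma\in SL_2(\Z)$ is any matrix whose bottom row represents $(X:Y)$.
Since $\PP^1(\Z/N)=\PP^1(\F_p)\times\PP^1(\F_q)$, we also write this number as
$\gl[x:y\,;\vep:\eta]$.

\begin{lem}\label{lem:manin}
\emph{(a)} The function $\gl$ is antisymmetric and even in each of $X,Y$. It
satisfies $\gl(X,Y)+\gl(Y,Z)+\gl(Z,X)=0$ when $X+Y+Z=0$.

\emph{(b)} The sum of $\gl$ over either factor of
$\PP^1(\F_p)\times\PP^1(\F_q)$, the other coordinate being fixed, is zero.

\emph{(c)} $\gl[qx:y\,;0:1]=-\gl[x:y\,;1:0]$.

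\emph{(d)} If $\gl(X,Y)=b(X)-b(Y)$, where $b(X)$ depends only on $\gcd(X,N)$,
then $h=0$.
\end{lem}
\begin{proof}
(a) Manin's relations \cite{Ma} are the three term relation and
$\gl(X,Y)=-\gl(Y,-X)$. The reflection $z\mapsto-\bar z$ takes the path for
$(X:Y)$ to the path for $(-X:Y)$. It conjugates the integral of $2\pi ih\,dz$,
because $h$ has real coefficients. So $\gl$ is even, and hence antisymmetric.

(b) These sums are real parts of integrals of the traces of $h$ to $\Gamma_0(q)$
and $\Gamma_0(p)$. The traces vanish because $h$ is orthogonal to the oldforms.

(c) Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
represent $[x:y\,;1:0]$, so that $q\mid d$. Write
$W_q=\left(\begin{smallmatrix}qk_1&k_2\\Nk_3&qk_4\end{smallmatrix}\right)$ with
$qk_1k_4-pk_2k_3=1$. The second column of $W_q\gamma$ is divisible by $q$.
Dividing it by $q$ gives $\gamma'\in SL_2(\Z)$ with $\gamma'0=W_q\gamma0$ and
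$\gamma'\infty=W_q\gamma\infty$. The bottom row of $\gamma'$ is
$(Nk_3a+qk_4c,\ pk_3b+k_4d)$, which represents $[qx:y\,;0:1]$. Now use
$h|W_q=-h$.

(d) As $N$ is squarefree, the class of a cusp is determined by the greatest
common divisor of $N$ and its denominator. Any two cusps are joined by a chain of
paths $\{\gamma0,\gamma\infty\}$, and along such a chain the sum of the values of
$\gl$ telescopes. So all periods of $2\pi ih\,dz$ on $X_0(N)$ have real part
zero. The real part of its primitive is then harmonic on a compact surface, hence
constant.
\end{proof}

\begin{thm}\label{thm:new}
Let $N=pq$ with $p,q$ distinct primes, and put
$$m=\max\big(0,\ n(q,p)-(j(q,p)-1)-(\lfloor q/2\rfloor-1)\big).$$
Then $\ker\iota$ contains $m$ linearly independent elements $[\tau,F]$ with
$F\in\bigwedge^2V$, and
$$\sum_{w\ge0}d(w,N)t^w\preceq
\frac1{1-\big(\frac{\varphi(N)}2+2\big)t+t^2+mt^3(1-t)}.$$
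In particular $d(3,N)\le D(3,N)-m$.
\end{thm}
\begin{proof}
Let $\calC$ be the space of $F\in\bigwedge^2V$ for which $\delta F$ vanishes on
the triangles not contained in $P$. By Lemmas \ref{lem:braid}(b) and
\ref{lem:count}(b) it is enough to show that the image of $\calC$ in
$\bigwedge^2(V/\Q\tau)$ has dimension at least $m$. We may extend scalars to $\R$.

\medskip\noindent
\emph{Step 1. The linear conditions.} For $h\in S$ define $c\in\R$ by
\begin{equation}\label{equ:c}
(p-1)c=\gl[0:1\,;1:0]+\gl[1:0\,;1:0],
\end{equation}
and put
$$u(r)=\gl[r:1\,;1:0]+c\quad(r\in\F_p^*),\qquad
v(s)=\gl[1:0\,;s:1]\quad(s\in\F_q^*).$$
Both functions are even. Lemma~\ref{lem:manin}(b) and \eqref{equ:c} give
$\sum_r u(r)=0$. Lemma~\ref{lem:manin}(b) and (c) give
$$\sum_s v(s)=-\gl[1:0\,;0:1]-\gl[1:0\,;1:0]=0.$$
Let $S_0\subset S$ be the subspace on which $v=0$ and $u$ has sum zero on every
coset of $\langle-1,q\rangle$. These are at most $\lfloor q/2\rfloor-1$ and
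$j(q,p)-1$ conditions respectively, so $\dim S_0\ge m$.

Let $h\in S_0$. The cosets of $\langle-1,q\rangle$ give the orbits of
multiplication by $q$ on $\F_p^*/\{\pm1\}$. So there is an even function $\xi$ on
$\F_p^*$, depending linearly on $h$, such that
\begin{equation}\label{equ:xi}
\xi(qr)-\xi(r)=(q-1)u(r).
\end{equation}
By Lemma~\ref{lem:manin}(c) and antisymmetry,
$\gl[r:1\,;1:0]=\gl[1:qr\,;1:0]$, that is, $u(r)=u(1/(qr))$. It follows that
$-\xi(1/r)$ also solves \eqref{equ:xi}. Taking the average of the two solutions,
we may assume $\xi(1/r)=-\xi(r)$.

\medskip\noindent
\emph{Step 2. The function $F$.} Let $\theta(X)=1$ if $\vep\ne0$ and
$\theta(X)=0$ if $\vep=0$. For nonzero $X,Y$ define
$$F(X,Y)=\begin{cases}
\xi(x/y),&\text{if }\vep=\eta=0;\\
0,&\text{if }x=y=0;\\
\gl(X,Y)+c\big(\theta(X)-\theta(Y)\big),&\text{otherwise.}
\end{cases}$$
This function is antisymmetric and even in each variable. Consider a triangle not
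contained in $P$. Its three pairs generate the same subgroup of $\Z/N$, so they
all fall under the second case or all under the third. In either event
$\delta F=0$ on this triangle, by Lemma~\ref{lem:manin}(a).

\medskip\noindent
\emph{Step 3. $F(\cdot,Y)$ satisfies \eqref{equ:Dq} and \eqref{equ:Dp}.}
Let $x\ne0$. If $\eta\ne0$, then Lemma~\ref{lem:manin}(b) and (c) give
$$\sum_\vep F\big((x,\vep),Y\big)=-\gl[x:y\,;1:0]-c
=\gl[qx:y\,;0:1]-c=F\big((qx,0),Y\big).$$
If $\eta=0$, then $y\ne0$ and the sum is $\xi(x/y)+(q-1)u(x/y)$. By
\eqref{equ:xi} this equals $\xi(qx/y)=F((qx,0),Y)$. So \eqref{equ:Dq} holds.

Now let $\vep\ne0$. We compare the two sides of \eqref{equ:Dp}, using
Lemma~\ref{lem:manin}(b) for the sums in the last two rows:
$$\begin{array}{l|l|l}
 &F((0,p\vep),Y)&\sum_xF((x,\vep),Y)\\ \hline
y=0,\ \eta\ne0&0&(p-1)v(\vep/\eta)\\
y\ne0,\ \eta\ne0&-v(\eta/(p\vep))&-v(\vep/\eta)\\
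y\ne0,\ \eta=0&\gl[0:1\,;1:0]+c&-\gl[1:0\,;1:0]+pc
\end{array}$$
They agree in the first two rows because $v=0$, and in the last row by
\eqref{equ:c}. We have therefore constructed a linear map $h\mapsto F$ from
$S_0$ to $\calC\otimes\R$.

\medskip\noindent
\emph{Step 4. Independence modulo $\tau$.} Suppose that $F=\tau\wedge g$ with
$g\in V\otimes\R$. We must show that $h=0$. For $X\in P-\{0\}$ and $Y\notin P$,
$$0=\delta F(X,Y,-X-Y)=g(Y)-g(X+Y).$$
So for $\eta\ne0$ the value $g(y,\eta)$ is independent of $y$, and
\eqref{equ:Dp} gives $g(0,p\eta)=p\,g(0,\eta)$. Choosing $\eta$ with
$|g(0,\eta)|$ maximal, we see that $g$ vanishes outside $P$. Hence $F$ vanishes
outside $P\times P$. This means that $\gl(X,Y)=b(X)-b(Y)$ with $b=-c\theta$ at
every point of $\PP^1(\Z/N)$ other than $(0:1)$ and $(1:0)$. After redefining
$b(0)=b(1)+\gl(0,1)$, the identity holds at these two points also.
Lemma~\ref{lem:manin}(d) now gives $h=0$.
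\end{proof}

\begin{rem}\label{rem:21}
For $p=7$ and $q=3$ an element of $\calC$ can be checked by hand. Let
$G(\pm2)=-2$ and $G(\pm1)=G(\pm3)=G(\infty)=1$. In the third case of Step 2 write
$F[r;s]$ for $F(X,Y)$, with $r=x/y$ and $s=\vep/\eta$. Take
$$F[r;0]=G(r),\quad F[r;\infty]=-G(1/r),\quad
F[3;1]=F[4;-1]=-3,\quad F[5;1]=F[2;-1]=3,$$
and let the other $F[r;\pm1]$ be zero. In the first case take $\xi(\pm1)=0$,
$\xi(\pm2)=2$ and $\xi(\pm3)=-2$. On the triangle in $P$ with first coordinates
$(1,2,4)$ one finds $\delta F=-6$. So $\iota(F)$ is nonzero, yet it commutes with
$\iota(\tau)$.
\end{rem}

\section{Level $pq$ cases ($p>q$ primes)}

We first dispose of the levels at which degree two suffices. The next lemma is
elementary and belongs to the weight two theory of \cite{Go,Zh,Hi}.

\begin{lem}\label{lem:two}
Let $N=pq$ with primes $p>q$. Then $\iota$ is not injective on $\bigwedge^2V$ if
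$j(q,p)>1$, if $j(p,q)>1$, or if $q\ge7$.
\end{lem}
\begin{proof}
Suppose $j(q,p)>1$. Take a nonconstant function on $P-\{0\}=\F_p^*$ invariant
under $\langle-1,q\rangle$, and extend it by zero. It satisfies \eqref{equ:Dq}
and \eqref{equ:Dp} and is not a multiple of $\tau$, so Lemma~\ref{lem:braid}(c)
applies. The case $j(p,q)>1$ is symmetric.

Let $q\ge7$. The function $\delta F$ is alternating and invariant under
$(X,Y,Z)\mapsto(-X,-Y,-Z)$. As $N$ is prime to $6$, there are $(N-1)(N-5)$
triangles with distinct entries, and the group generated by the permutations and
$-1$ acts freely on them. So $\delta$ has rank at most $(N-1)(N-5)/12$, while
$\dim\bigwedge^2V=\varphi(N)(\varphi(N)+2)/8$. By Lemma~\ref{lem:braid}(a) it is
enough to check that
$$3\varphi(N)(\varphi(N)+2)-2(N-1)(N-5)>0.$$
For $q=7$ the left side is $10p^2-96p+62$, which is positive for $p\ge11$. For
$q\ge11$ we have $\varphi(N)/N\ge120/143$, and so $3\varphi(N)^2>2N^2$.
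\end{proof}

For $q\le5$ we count newforms. Let $r_2(M)$ and $r_3(M)$ be the numbers of
elliptic points of order $2$ and $3$ on $X_0(M)$. They are multiplicative in $M$
and at most $2$ when $M$ is prime. Moreover $r_3(2)=r_3(5)=0$, $r_3(3)=1$, and
$r_3(p)=2$ for $p\equiv1\pmod3$.

\begin{lem}\label{lem:n}
Let $q\in\{2,3,5\}$, let $p>q$ be prime, and let $\phi$ be the number of fixed
points of $W_q$ on $X_0(pq)$. Then
\begin{equation}\label{equ:n}
n(q,p)+1=\frac{(q-1)(p+1)}{24}+\frac{(2-r_2(q))r_2(p)}8
+\frac{(2-r_3(q))r_3(p)}6+\frac\phi4 .
\end{equation}
\end{lem}
\begin{proof}
Let $g(M)$ be the genus of $X_0(M)$. By the Riemann--Hurwitz formula, the
$(-1)$-eigenspace of $W_q$ on the weight two cusp forms of level $pq$ has
dimension $(g(pq)-1)/2+\phi/4$. Since $g(q)=0$, the oldforms are spanned by the
$h(z)$ and $h(qz)$ with $h$ of level $p$. The involution $W_q$ exchanges these
two subspaces, so the oldforms contribute $g(p)$ to each eigenspace. Thus
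$n(q,p)=(g(pq)-1)/2+\phi/4-g(p)$. Now insert the genus formulas
\cite[Props.\ 1.40 and 1.43]{Shi}:
\begin{align*}
g(pq)&=\frac{(p+1)(q+1)}{12}-\frac{r_2(p)r_2(q)}4-\frac{r_3(p)r_3(q)}3-1,\\
g(p)&=\frac{p+1}{12}-\frac{r_2(p)}4-\frac{r_3(p)}3.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:list}
Let $N$ be a product of two distinct primes, and suppose that
$$N\notin\{6,\ 10,\ 14,\ 15,\ 22,\ 33,\ 46\}.$$
Then $\iota$ is not injective. One has $d(w,N)<D(w,N)$ for every $w\ge3$, and
$d(w,N)/D(w,N)$ tends to zero exponentially as $w\to\infty$.
\end{thm}
\begin{proof}
Write $N=pq$ with $p>q$. By Lemma~\ref{lem:count}(a) we need only one relation of
degree two or three among the elements of $V$. By Lemma~\ref{lem:two} we may
assume that $q\le5$ and $j(q,p)=j(p,q)=1$. This removes $N=34$, as $j(2,17)=2$,
and $N=55$, as $j(11,5)=2$. By Theorem~\ref{thm:new} it remains to show that
$n(q,p)\ge1$ for $q=2,3$ and that $n(5,p)\ge2$. So the right side of
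\eqref{equ:n}, all of whose terms are nonnegative, has to exceed $1$ for $q=2,3$
and $2$ for $q=5$.

Let $q=2$. The first term exceeds $1$ for $p>23$. The primes left are $13$ and
$19$. For them the first term is at least $7/12$ and the third is $2/3$.

Let $q=3$. The first term exceeds $1$ for $p>11$, and only $p=7$ is left. There
the first and third terms add up to $1$. Also $\phi>0$, because $W_3$ is
represented by the elliptic matrix
$\left(\begin{smallmatrix}9&-4\\21&-9\end{smallmatrix}\right)$.

Let $q=5$. The first term exceeds $2$ for $p>11$, and again only $p=7$ is left.
There the first and third terms add up to $2$. Also $\phi>0$, because $W_5$ is
represented by the elliptic matrix
$\left(\begin{smallmatrix}10&-3\\35&-10\end{smallmatrix}\right)$.
\end{proof}

\begin{rem}
(a) Suppose that $q\in\{2,3\}$, $p>q$ and $j(q,p)=1$. Then Theorem~\ref{thm:new}
and \eqref{equ:n} give
$$D(3,pq)-d(3,pq)\ge n(q,p)\ge\frac{(q-1)(p+1)}{24}-1 .$$

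(b) The relations persist at levels with arbitrarily many prime factors. Let $N$
be as in Theorem~\ref{thm:list}, and let every prime factor of $M$ be congruent
to $\pm1$ modulo $N$. Regard $f\in V$ as a function on $\mmu_N-\{1\}$ and extend
it by zero to $\mmu_{NM}-\{1\}$. The extension satisfies \eqref{equ:dist}, since
for $\ell\mid M$ that relation reduces to $f(\zeta^\ell)=f(\zeta)$ on $\mmu_N$.
The inclusion $e_\zeta\mapsto e_\zeta$ respects Ihara's bracket. So by
Lemma~\ref{lem:count}(a) the conclusions of Theorem~\ref{thm:list} hold at level
$NM$.
\end{rem}

Our argument does not show that the relations of \S\ref{sec:new} are the only
ones. We end with the following statement, which we have neither proved nor
tested numerically.

\begin{conj}
If $q\in\{2,3\}$, $p>q$ and $j(q,p)=1$, then the part of $\ker\iota$ of degree
three has dimension exactly $n(q,p)$. At the seven levels excluded in
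Theorem~\ref{thm:list}, the map $\iota$ is injective.
\end{conj}

\end{document}
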